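\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conclusion}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Minimal sets of transitive cylinders]
{The classification of minimal sets\\ of transitive cylinder flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the minimal sets of cylindrical transformations
$(x,t)\mapsto(Tx,t+f(x))$, where $T$ is a minimal homeomorphism of an infinite
compact metric space $X$ and $f$ is continuous. A noncompact minimal system
occurs over a given $T$ if and only if it has a continuous equivariant injection
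into $X$. Any countable family of such systems with disjoint images is, up to
vertical translation, the list of all minimal sets of one transitive cylinder.
If $T$ may vary, every minimal homeomorphism of a noncompact, locally compact,
second countable space occurs. For irrational rotations of the circle we
describe all minimal sets, give a complete conjugacy invariant, and show that
their union can have full Lebesgue measure.
\end{abstract}

\maketitle

\section*{Introduction}

A homeomorphism of a compact space always has a minimal set. Without compactness
this fails, and among the oldest test cases for what can happen instead are the
\emph{cylindrical transformations}, or \emph{cylinders},
\[
 T_f\colon X\times\R\ni(x,t)\mapsto(Tx,t+f(x))\in X\times\R .
\]
Here $T$ is a minimal homeomorphism of a compact metric space and $f$ is
continuous. Besicovitch \cite{Be} showed that a cylinder is never minimal; on the
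annulus this is now a special case of a theorem of Le Calvez and Yoccoz
\cite{LY}. He also found a transitive cylinder with a closed discrete orbit.
Which other minimal sets are possible? Which of them can coexist? How few orbits
can fail to be dense?

Fr\k aczek and Lema\'nczyk \cite[Section 1]{FL} record the classification of
minimal sets of cylinders as an open problem, and stress that it is open even
over irrational rotations of the circle. The known results are of two kinds.
On the one hand, a transitive cylinder over a circle rotation has no minimal set
when $f$ has bounded variation (Matsumoto and Shishikura \cite{MaSh}, Mentzen and
Siemaszko \cite{MeSi}). On the other hand, discrete orbits have been constructed
over odometers \cite{KS} and over all minimal rotations of tori \cite{FL}. Dymek
\cite{Dy} showed that they can fill a set of full Hausdorff dimension; for
H\"older and smooth examples see \cite{FL,Ko,Mo}. To our knowledge, no minimal set
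of a transitive cylinder other than a discrete orbit has been exhibited.

This paper solves the classification problem. Below, $X$ is infinite, and a
\emph{system} is a homeomorphism of a locally compact second countable space.
\begin{enumerate}
\item[(a)] A noncompact minimal system is a minimal set of a cylinder over
 $(X,T)$ exactly when it has a continuous equivariant injection into $X$.
 Countably many such systems with disjoint images can be prescribed as
 \emph{all} the minimal sets of a transitive cylinder, up to translation. If
 there are at least two of them, all remaining orbits can be made dense
 (Conclusion \ref{c:main}).
\item[(b)] In particular, over every $(X,T)$ there is a cylinder whose orbits are
 all dense except those above two prescribed $T$-orbits, and two is the least
 possible number (Conclusion \ref{c:two}). This is the sharp form of
 Besicovitch's theorem.
\item[(c)] \emph{Every} noncompact minimal system is a minimal set of some
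 transitive cylinder, whatever its dimension or connectedness
 (Conclusion \ref{c:all}).
\item[(d)] Over an irrational rotation of the circle, minimal sets are classified
 up to conjugacy by their projections up to translation, and we describe the
 projections that occur. Their first return maps include every noncompact
 zero-dimensional minimal system (Conclusion \ref{c:circle}).
\item[(e)] The union of the minimal sets of a transitive cylinder can have full
 measure (Conclusion \ref{c:measure}), although the discrete orbits always form
 a null set in the setting of \cite{Dy}.
\end{enumerate}
The functions $f$ that we construct are only claimed to be continuous.

Section 1 shows that minimal sets are graphs. In Section 2 we construct a
cylinder, and in Section 3 we determine its orbits, which gives (a) and (b).
Section 4 proves that every noncompact minimal system injects into a compact
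one, which gives (c). Sections 5 and 6 contain (d) and (e).

\section{Cylindrical transformations}

A \emph{system} $(M,S)$ is a homeomorphism $S$ of a nonempty, locally compact,
second countable Hausdorff space $M$. Orbits are two-sided, and $E$ is invariant
if $SE=E$. The system is \emph{minimal} if all orbits are dense and
\emph{transitive} if some orbit is dense. A \emph{minimal set} is a nonempty
closed invariant set on which $S$ is minimal. A minimal system with an isolated
point is a single orbit.

A \emph{base} is an infinite compact minimal system $(X,T)$, with a metric $d$.
It has no periodic or isolated points, so it has uncountably many orbits. Every
nonempty open subset of $X$ is met by all orbit segments of some fixed length.
An \emph{injection} of $(M,S)$ into $(X,T)$ is a continuous one-to-one map
$\pi\colon M\to X$ with $\pi S=T\pi$. It is a homeomorphism on each compact
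subset of $M$, but in general not on $M$.

We write $T_f^n(x,t)=(T^nx,t+f^{(n)}(x))$ and call $t$ the \emph{height} of
$(x,t)$. The vertical translations $(x,t)\mapsto(x,t+c)$ commute with $T_f$.
Hence two minimal sets whose projections meet are translates of each other.

\begin{lem}\label{l:basic}
Let $(M,S)$ be a system and let $K\subset M$ be compact.
\begin{enumerate}
\item If $M$ has no nonempty compact invariant set, then the orbit segments
 contained in $K$ have bounded length.
\item If $M$ is noncompact and $\pi$ is an injection into a base, then $\pi K$
 is nowhere dense. Consequently $\pi M$ is of first category and $M$ has no
 nonempty compact invariant set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A limit of midpoints of longer and longer segments in $K$ would have its
whole orbit closure in $K$.

(2) If $\pi K$ had interior, finitely many of its iterates would cover $X$, and
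finitely many iterates of $K$ would cover $M$. A nonempty compact invariant set
$K$ would satisfy $\pi K=X$.
\end{proof}

The next lemma is Besicovitch's argument \cite{Be}; see also
\cite[Section 1.1]{CNP}.

\begin{lem}\label{l:bes}
Suppose that an orbit of $T_f$ visits each of the sets $\{t<-j\}$, $\{|t|<1\}$,
$\{t>j\}$ infinitely often, for every $j\ge1$. Then there are $x^+,x^-\in X$ such
that $f^{(n)}(x^+)\ge0\ge f^{(n)}(x^-)$ for all $n\in\Z$.
\end{lem}

\begin{proof}
For each $j$, two of the three sets are visited infinitely often in the same
direction of time. So there are times $a<b<c$ such that the height at $b$ exceeds
the heights at $a$ and $c$ by at least $j-1$. We may take $b$ to maximize the
height on $[a,c]$. The point $z_j\in X$ reached at time $b$ then satisfies
$f^{(n)}(z_j)\le0$ for $|n|\le(j-1)/\|f\|_\infty$. Let $x^-$ be an accumulation
point of $(z_j)$. The point $x^+$ is found symmetrically.
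\end{proof}

We claim no novelty for the following consequence (compare \cite{MaSh,MeSi}).

\begin{prop}\label{p:graph}
The projection of a minimal set $M$ of $T_f$ to the base is an injection. If $M$
is compact, it is the graph of a continuous function on $X$, and $T_f$ is not
transitive.
\end{prop}

\begin{proof}
After a translation, suppose that $M$ contains $(x,0)$ and $(x,c)$ with $c>0$.
As $T$ is aperiodic, $M$ is not a single orbit, so it has no isolated points.
The translate of $M$ by $c$ is a minimal set meeting $M$, so it equals $M$.
Therefore every orbit in $M$ satisfies the hypothesis of Lemma \ref{l:bes}.
Moreover, the projection of $M$ equals that of $M\cap(X\times[0,c])$. It is
compact and invariant, hence equal to $X$. Thus $M$ has a point above $x^-$. Its
orbit is bounded above and cannot be dense in $M$, a contradiction.

If $M$ is compact, the projection is a homeomorphism onto $X$, and every orbit of
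$T_f$ lies in a translate of $M$.
\end{proof}

So the only compact minimal sets are copies of the base, and the problem concerns
the noncompact ones.

\section{Construction of a cylinder}\label{s:constr}

Fix a base $(X,T)$, a noncompact system $(M,S)$, not necessarily minimal, and an
injection $\pi\colon M\to X$. Let $M=M^+\sqcup M^-$ be a partition into closed
invariant sets with $M^+\ne\emptyset$. We allow $M^-=\emptyset$; in that case all
sets with the superscript $-$ are empty, all such functions are zero, and
conditions on the point $a^-$ below are omitted. Put $E^\pm=E\cap M^\pm$ for
$E\subset M$, and
\[
 Y=\pi M,\qquad Y^\pm=\pi M^\pm .
\]
Choose points $a^\pm\in M^\pm$ and a compatible metric $\varrho$ on $M$ whose
closed balls are compact. By Lemma \ref{l:basic}, there is a sequence
$(y_i)_{i\ge1}$ in $X\setminus Y$ that is dense in $X$.

As in \cite{FL,Dy}, the function $f$ will be a series of coboundaries
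$h_k\circ T-h_k$. Here $h_k$ varies slowly along orbits and has a thin well around
a compact part of $Y^+$ and a thin hill around a compact part of $Y^-$. The order
of choices matters: the slope at stage $k+1$ is fixed \emph{before} the thickness
at stage $k$.

We construct compact sets $A_k\subset M$, integers $m_k\ge1$ and continuous
functions $\psi_k^\pm\colon X\to[0,1]$, starting with $A_1=\{a^+,a^-\}$ and
$m_1=1$. As soon as $A_k$ and $m_k$ are known, we put
\[
 B_k=\bigcup_{|n|\le m_k}S^nA_k,\qquad
 A_{k+1}=\{b:\varrho(b,B_k)\le k\}.
\]
The sets $A_k$ increase and their interiors cover $M$. We also write
\[
 h_k=k(\psi_k^--\psi_k^+),\qquad G_k=h_1+\dots+h_k,\qquad G_0=0 .
\]
The function $\psi_k^\pm$ will equal $1$ near $\pi A_k^\pm$ and $0$ near
$\pi A_k^\mp$. Suppose that $m_k$ and all $\psi_j^\pm$ with $j<k$ are known.
Stage $k$ consists of three choices.

\smallskip
\emph{Targets.} For $i\le k$, choose an open neighbourhood $W_{k,i}$ of $y_i$, of
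diameter less than $1/k$, on which $G_{k-1}$ oscillates by less than $1/k$, and
whose closure misses $\pi B_k$. Choose an open neighbourhood $O_k^\pm$ of
$\pi a^\pm$, whose closure misses $\pi B_k^\mp$, on which $\psi_j^\pm=1$ and
$\psi_j^\mp=0$ for all $j<k$. Choose $N_k$, not smaller than the previous $N_j$,
such that any $N_k$ consecutive points of a $T$-orbit meet each of these
neighbourhoods.

\smallskip
\emph{The next slope.} Choose $m_{k+1}$ with
\begin{equation}\label{e:slope}
 2(k+1)/m_{k+1}\le 2^{-k-1}/N_k .
\end{equation}
This determines $B_{k+1}$ and $A_{k+2}$.

\smallskip
\emph{The thickness.} Let $V_k^\pm$ be the open $\eta_k$-neighbourhood of
$\pi B_k^\pm$ in $X$. We take $\eta_k\in(0,2^{-k})$ smaller than the previous
$\eta_j$, and so small that $V_k^+\cap V_k^-=\emptyset$, that $V_k^\pm$ misses
$O_k^\mp$ and all $W_{k,i}$, and that
\begin{equation}\label{e:eta}
 b,b'\in A_{k+2},\quad d(\pi b,\pi b')<2\eta_k
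 \quad\Longrightarrow\quad \varrho(b,b')<2^{-k}.
\end{equation}
This is possible because $\pi$ is a homeomorphism on $A_{k+2}$. Take a continuous
$\chi_k^\pm\colon X\to[0,1]$ that equals $1$ near $\pi A_k^\pm$ and vanishes
outside $\bigcap_{|n|\le m_k}T^nV_k^\pm$. Set
\[
 \psi_k^\pm(x)=\max_{|n|\le m_k}\Bigl(1-\frac{|n|}{m_k}\Bigr)\chi_k^\pm(T^nx).
\]
Then $\psi_k^\pm$ equals $1$ near $\pi A_k^\pm$, vanishes outside $V_k^\pm$, and
satisfies $|\psi_k^\pm\circ T-\psi_k^\pm|\le1/m_k$. This completes stage $k$.

\smallskip
By \eqref{e:slope}, we have
$\sum_{j>k}\|h_j\circ T-h_j\|_\infty\le2^{-k}/N_k$. Hence
\[
 f=\sum_{k\ge1}(h_k\circ T-h_k)
\]
is continuous, and it has mean zero for every invariant probability measure. For
$k\ge1$ we can write
\begin{equation}\label{e:split}
 f^{(n)}(x)=G_k(T^nx)-G_k(x)+\Delta_k(x,n),
\end{equation}
where $\Delta_k(x,0)=0$ and
\begin{equation}\label{e:slow}
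 |\Delta_k(x,n)-\Delta_k(x,n')|\le2^{-k}\qquad\text{if } |n-n'|\le N_k .
\end{equation}

\section{Dense and nondense orbits}

We keep the notation of Section \ref{s:constr}.

\subsection{The case of $x\in Y$}
For $b\in M^\pm$ put
\[
 g(b)=\sum_{k\ge1}\bigl(h_k(\pi b)\pm k\bigr)
 =\pm\sum_{k\ge1}k\bigl(1-\psi_k^\pm(\pi b)+\psi_k^\mp(\pi b)\bigr).
\]
The $k$-th term of the last sum is nonnegative and vanishes on $A_k^\pm$. So the
sum is locally finite, $g$ is continuous on $M$, and $g(Sb)-g(b)=f(\pi b)$.

Let $b\in A_{k+2}^\pm\setminus A_{k+1}$. If $\pi b$ were in $V_k^\pm$, then
\eqref{e:eta} would give $\varrho(b,B_k)<1$, and so $b\in A_{k+1}$. Thus
$\psi_k^\pm(\pi b)=0$ and $|g(b)|\ge k$. It follows that $g$ is proper.
Therefore $b\mapsto(\pi b,g(b))$ conjugates $(M,S)$ to the restriction of $T_f$
to a \emph{closed} invariant set
\[
 \Gamma=\{(\pi b,g(b)):b\in M\}.
\]
The vertical translates of $\Gamma$ partition $Y\times\R$.

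\subsection{The case of $x\notin Y$}

\begin{lem}\label{l:unb}
If $x\notin Y^+$, then $\inf_nf^{(n)}(x)=-\infty$. If $M^-\ne\emptyset$ and
$x\notin Y^-$, then $\sup_nf^{(n)}(x)=+\infty$.
\end{lem}

\begin{proof}
By symmetry it suffices to prove the first assertion. Suppose that $x\in V_k^+$
for all large $k$, and choose $b_k\in B_k^+$ with $d(x,\pi b_k)<\eta_k$. By
\eqref{e:eta}, $\varrho(b_k,b_{k+1})<2^{-k}$. So $b_k$ converges to a point
$b\in M^+$ with $\pi b=x$, contrary to the hypothesis.

There are thus arbitrarily large indices $j<k$ with $x\notin V_j^+\cup V_k^+$.
In particular $h_j(x)\ge0$ and $h_k(x)\ge0$. Choose $0\le n<N_k$ with
$T^nx\in O_k^+$. For $i<k$ we have $h_i(T^nx)=-i\le h_i(x)$. Also
$h_k(T^nx)\le0$, because $O_k^+$ misses $V_k^-$. Hence
$G_k(T^nx)-G_k(x)\le-j$. By \eqref{e:split} and \eqref{e:slow},
$f^{(n)}(x)\le1-j$.
\end{proof}

\begin{lem}\label{l:dense}
If $(f^{(n)}(x))_{n\in\Z}$ is unbounded above and below, then the orbit of
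$(x,0)$ is dense. If $M^-=\emptyset$ and this sequence is unbounded below, then
the orbit closure of $(x,0)$ contains $\{y_1\}\times(-\infty,0]$.
\end{lem}

\begin{proof}
Fix $i\ge1$ and $t\in\R$. For $k\ge i$ put $u=t+G_k(x)-G_k(y_i)$. The sequences
$\Delta_k(x,n)$ and $f^{(n)}(x)$ have bounded difference. In the first case
$\Delta_k(x,\cdot)$ is therefore unbounded above and below, and by \eqref{e:slow}
there is $n_0$ with $|\Delta_k(x,n_0)-u|\le2^{-k}$. Choose
$n\in[n_0,n_0+N_k)$ with $T^nx\in W_{k,i}$. Since $G_k=G_{k-1}$ on $W_{k,i}$,
\[
 d(T^nx,y_i)<1/k,\qquad |f^{(n)}(x)-t|\le 1/k+2^{1-k}.
\]
Letting $k\to\infty$ shows that $(y_i,t)$ is in the orbit closure. Such points
are dense in $X\times\R$.

In the second case take $i=1$ and $t\le0$. We have $G_k(x)\le0$. Also
$G_k(y_1)=0$, as $y_1\in W_{j,1}$ for every $j$. So $u\le0=\Delta_k(x,0)$, the
time $n_0$ still exists, and the same argument applies.
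\end{proof}

\begin{thm}\label{t:real}
The cylinder $T_f$ is transitive, and each of its minimal sets lies in a vertical
translate of $\Gamma$. If $M^-\ne\emptyset$, then every point outside
$Y\times\R$ has a dense orbit.
\end{thm}

\begin{proof}
If $M^-\ne\emptyset$, everything follows from Lemmas \ref{l:unb} and
\ref{l:dense}. Let $M^-=\emptyset$. The orbit closure of a point outside
$Y\times\R$ contains a vertical half-line, so it is not minimal by Proposition
\ref{p:graph}. For transitivity, note that $g\ge0$ is proper and no orbit in $M$
is relatively compact. Hence the $G_\delta$ set
$\{x:\sup_nf^{(n)}(x)=+\infty\}$ contains the dense set $Y$. It must meet the
residual set $X\setminus Y$, and the two lemmas give a dense orbit.
\end{proof}

\begin{con}\label{c:main}
Let $(X,T)$ be a base.
\begin{enumerate}
\item A noncompact minimal system is conjugate to a minimal set of a cylinder
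 over $(X,T)$ if and only if it has an injection into $(X,T)$.
\item Let $\pi_i\colon M_i\to X$ be a nonempty, finite or countable family of
 injections of noncompact minimal systems, with pairwise disjoint images. There
 is a transitive cylinder over $(X,T)$ whose minimal sets are exactly the
 vertical translates of certain sets $\Gamma_i$, where $\Gamma_i$ is conjugate to
 $M_i$ and projects onto $\pi_iM_i$.
\item If the family has at least two members, the cylinder can be chosen so that
 every point outside these minimal sets has a dense orbit.
\end{enumerate}
\end{con}

\begin{proof}
Necessity in (1) is Proposition \ref{p:graph}. For the rest, apply Theorem
\ref{t:real} to the disjoint union $M=\bigsqcup_iM_i$. If there are at least two
summands, take one of them as $M^-$.
\end{proof}

\begin{con}\label{c:two}
Given two distinct orbits of a base, there is a cylinder for which all orbits
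above these two are closed and discrete, and all other orbits are dense. Every
cylinder has nondense orbits above at least two distinct orbits of the base.
\end{con}

\begin{proof}
For the first assertion, apply Conclusion \ref{c:main} to two copies of the shift
on $\Z$. For the second we may assume that $T_f$ is transitive. Lemma \ref{l:bes}
gives $x^+$ and $x^-$. If they were on one $T$-orbit, $T_f$ would have a bounded
orbit, and hence a compact minimal set. This contradicts Proposition
\ref{p:graph}.
\end{proof}

\begin{rem}
In \cite{Dy} it is asked how many discrete orbits a cylinder has, and what happens
over other bases. By Conclusion \ref{c:main}, every nonempty countable invariant
subset of any base is the exact projection of the discrete orbits of a transitive
cylinder. So is $\bigcup_nT^nF$ for any nonempty compact $F$ with pairwise
disjoint iterates: apply Theorem \ref{t:real} to $M=F\times\Z$.
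\end{rem}

\section{Construction of a base}

We now show that the condition in Conclusion \ref{c:main} can always be met.

\begin{thm}\label{t:base}
Every noncompact minimal system has an injection into a base.
\end{thm}

The idea is to code $M$ by sequences and to copy ever longer pieces of one orbit,
with bounded gaps, into the far parts of all orbits. For a single sequence, this
idea underlies the description of interpolation sets for minimal systems by
Glasner and Weiss \cite{GW}. Here the copying has to depend continuously on a
point of a space that may be connected and infinite-dimensional. Copies must
therefore grow from nothing and be damped near their edges, and we have to show
that the damage from infinitely many stages does not accumulate.

\subsection{Markers}
Call $\rho\colon M\to[0,1]$ \emph{$N$-separated} if
$\rho\cdot(\rho\circ S^i)=0$ for $0<i\le N$.

\begin{lem}\label{l:marker}
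Suppose that $(M,S)$ has no nonempty compact invariant set. For every $N\ge1$ and
every compact $C\subset M$, there are an integer $L$ and a continuous
$N$-separated function $\rho$, vanishing on $C$, such that any $L$ consecutive
points of an orbit include a point where $\rho=1$.
\end{lem}

\begin{proof}
\emph{Step 1: a compact set $K$.} Take a continuous, compactly supported
$\chi\colon M\to[0,1]$ equal to $1$ on $K$. Following an idea of Lindenstrauss
\cite{Li}, put
\[
 \tau(x)=\sum_{n\ge1}\prod_{i=1}^n\chi(S^{-i}x).
\]
By Lemma \ref{l:basic} the number of nonzero terms is bounded. So $\tau$ is
continuous, and $\tau(Sx)=\tau(x)+1$ for $x\in K$. Let
$\vartheta\colon\R\to[0,1]$ be continuous and $(2N+4)$-periodic, equal to $1$ on
$[0,\frac12]\cup[N+\frac52,N+3]$, and zero outside the translates by periods of
$(-\frac14,\frac34)\cup(N+\frac94,N+\frac{13}4)$. Along any orbit segment
contained in $K$, the function $\vartheta\circ\tau$ is $N$-separated and takes the
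value $1$ among any $2N+4$ consecutive points. Note that this bound does not
depend on $K$.

\emph{Step 2: the whole space.} Put $N'=4N+4$ and $L'=2N'+4$. Take compact sets
$K_j$ covering $M$, with $S^iK_j\subset\operatorname{int}K_{j+1}$ for $|i|\le L'$.
Take continuous $u_j\colon M\to[0,1]$ equal to $0$ on $K_j$ and to $1$ outside
$K_{j+1}$. The function $u=\frac1{30}\sum_ju_j$ is continuous and proper, and
$|u\circ S^i-u|<0.1$ for $|i|\le L'$.

For $j\ge0$, let $\theta_j$ be the function from Step 1 for the set
$\{u\le j+1\}$, with separation $N$ if $j$ is odd and $N'$ if $j$ is even. Let
$\beta\colon\R\to[0,1]$ be continuous, equal to $1$ on $[-0.6,0.6]$ and zero
outside $(-0.8,0.8)$. Put
\[
 \xi=\sum_{j\text{ odd}}\beta(u-j)\theta_j,\qquad
 \zeta=\sum_{j\text{ even}}\beta(u-j)\theta_j .
\]
At most one term of each sum is nonzero along a segment of length $L'$. So $\xi$
is $N$-separated and $\zeta$ is $N'$-separated. Define
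\[
 \rho_0=\max(2\zeta-1,0)
 +\xi\cdot\Bigl(1-\max_{|i|\le N}\min(2\zeta\circ S^i,1)\Bigr).
\]
The second summand vanishes within $N$ steps of any point where the first is
positive. Hence $\rho_0$ takes values in $[0,1]$ and is $N$-separated.

On any segment of length $L'$ we have $\beta(u-j)\equiv1$ for some $j$. If $j$ is
even, the segment contains a point with $\zeta=1$. If $j$ is odd, we use that the
segment contains $N'$ consecutive points with $\zeta=0$; among the middle $2N+4$
of them there is one with $\xi=1$. In both cases $\rho_0=1$ at the point found.

\emph{Step 3: avoiding $C$.} Multiply $\rho_0$ by a continuous function with
values in $[0,1]$ that is $0$ on $C$ and $1$ outside a compact set $C'$. Lemma
\ref{l:basic}, applied to $\bigcup_{|i|\le L'}S^iC'$, shows that every
sufficiently long segment contains $L'$ consecutive points outside $C'$.
\end{proof}

\subsection{Copying pieces of an orbit}
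Let $(M,S)$ be noncompact and minimal. A single discrete orbit injects into any
base, so assume that $M$ has no isolated points. Fix $x_0\in M$. Take increasing
compact sets $K_k$, $k\ge1$, with nonempty interiors covering $M$, such that
$S^nx_0\in K_k$ for $|n|\le k$. Let $Q=[0,1]^{\N}$, and let $e\colon M\to Q$ be
continuous and one-to-one, with first coordinate identically $1$.

Let $\mathcal R$ consist of all $1$-Lipschitz functions $r\colon\Z\to[0,\infty)$
and the constant function $\infty$, with the topology of pointwise convergence.
One should think of $r(n)$ as the distance from $n$ to the nearest edge of a copy.
Denote the shift by $\sigma$. We shall define continuous maps
\[
 \Phi_k\colon M\times\mathcal R\to Q^{\Z},\qquad
 \Phi_k(Sx,\sigma r)=\sigma\Phi_k(x,r),
\]
and integers $R_k,L_k\ge1$, such that:
\begin{enumerate}
\item[(P1)] $\Phi_k(x,r)_n$ depends on $r$ only through the restriction of
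 $\min(r,R_k)$ to $[n-R_k,n+R_k]$. In particular,
 $\Phi_k(x,r)_n=\Phi_k(x,\infty)_n$ if $r(n)\ge2R_k$.
\item[(P2)] $\Phi_k(x,r)_n=0$ if $r(n)=0$.
\item[(P3)] $\Phi_k(x,r)_n=\lambda e(S^ny)$, where $\lambda\in[0,1]$ and $y$ is
 either $x$ or a point of the orbit of $x_0$.
\end{enumerate}
Start with $\Phi_0(x,r)_n=\min(r(n),1)\,e(S^nx)$ and $R_0=L_0=1$.

For $k\ge1$, write $R=R_{k-1}$ and
\[
 \ell=\ell_k=k+2R+10L_{k-1}.
\]
Let $\rho_k$ be given by Lemma \ref{l:marker} for $N=3\ell$ and
$C=\bigcup_{|i|\le2\ell}S^iK_k$. Given $(x,r)$ and $p\in\Z$, put
\begin{gather*}
 t_p=\min\bigl(\rho_k(S^px),\ \max(r(p)-3\ell,0)\bigr),\qquad
 s_p=-R+(\ell+R)t_p,\\
 \delta_p(n)=\bigl|\,|n-p|-s_p\bigr| .
\end{gather*}
Thus $s_p\in[-R,\ell]$. Call $p$ \emph{active} if $t_p>0$. Distinct active
integers are more than $3\ell$ apart. Let $r'\in\mathcal R$ be the pointwise
minimum of $r$ and all $\delta_p$ with $p$ active. Define
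\begin{equation}\label{e:phi}
 \Phi_k(x,r)_n=
 \begin{cases}
 \Phi_{k-1}(S^{-p}x_0,r')_n &\text{if $|n-p|<s_p$ for some $p$},\\
 \Phi_{k-1}(x,r')_n &\text{otherwise}.
 \end{cases}
\end{equation}
The integer $p$ in the first line is active and unique. Equivariance, (P2) and
(P3) are inherited from $\Phi_{k-1}$.

We have $\delta_p(m)\ge R$ if $p$ is inactive or if $|m-p|\ge\ell+R$. Hence, on
the interval $[n-R,n+R]$,
\begin{equation}\label{e:local}
 \min(r',R)=\min\Bigl(r,\ R,\ \min_{|p-n|\le2\ell}\delta_p\Bigr),
\end{equation}
where $p$ runs over both active and inactive integers. So $\min(r',R)$ depends
continuously on $(x,r)$. By (P1) for $\Phi_{k-1}$, each expression in
\eqref{e:phi} is continuous. The cases switch only where $|n-p|=s_p$; there
$r'(n)=0$, and both expressions vanish by (P2). Thus $\Phi_k$ is continuous.
Formula \eqref{e:local} also gives (P1) with $R_k=3\ell+1$.

If $r(n)\le\ell$ or $S^nx\in K_k$, no $p$ with $|p-n|\le2\ell$ is active. This
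proves:
\begin{enumerate}
\item[(P4)] If $r(n)\le\ell_k$ or $S^nx\in K_k$, then
 $\Phi_k(x,r)_n=\Phi_{k-1}(x,r)_n$.
\end{enumerate}

Let $w_k$ be the word $(\Phi_{k-1}(x_0,\infty)_n)_{|n|\le k}$. Suppose that
$r\equiv\infty$ and $\rho_k(S^px)=1$. Then $s_p=\ell$, and
$r'(m)\ge\ell-k\ge2R$ for $|m-p|\le k$. By \eqref{e:phi} and (P1), $w_k$ occurs in
$\Phi_k(x,\infty)$ centred at $p$. Such $p$ occur with gaps bounded independently
of $x$. Using (P1) for $\Phi_k$, we can therefore choose $L_k\ge L_{k-1}$ so that:
\begin{enumerate}
\item[(P5)] If $r(n)\ge L_k$, then $w_k$ occurs in $\Phi_k(x,r)$ within
 $[n-L_k,n+L_k]$.
\end{enumerate}
This completes the induction.

\subsection{Minimality and injectivity}
The essential point is that the bound in the next lemma does not depend on $k$.

\begin{lem}\label{l:key}
If $k\ge j\ge1$ and $r(0)\ge5L_j$, then $w_j$ occurs in $\Phi_k(x,r)$ within
$(-5L_j,5L_j)$, for every $x\in M$.
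\end{lem}

\begin{proof}
We use induction on $k$. The case $k=j$ is (P5). Let $k>j$, write $L=L_j$, and
use the notation of stage $k$. Note that $\ell_i\ge10L$ for all $i>j$.

We first observe that if $r'(n_0)\ge a$, then for each active $p$ the quantity
$|n-p|-s_p$ has constant nonzero sign on $(n_0-a,n_0+a)$. On this interval,
$\Phi_k(x,r)$ therefore agrees with $\Phi_{k-1}(y,r')$ for one fixed $y\in M$.

If $r'(0)\ge5L$, this observation and the induction hypothesis finish the proof.

Otherwise $\delta_p(0)<5L$ for some active $p$, and so $|p|<\ell+5L$. Every other
active $q$ satisfies $|q|>2\ell-5L$, whence $\delta_q(0)>\ell-5L\ge5L$. Now
$\delta_p(n)$ is at least the distance from $n$ to the two points
$p\pm\max(s_p,0)$. One of the three integers $0,\pm3L$ is at distance at least
$3L/2$ from both points; call it $n_0$. At $n_0$, the function $r$ and all the
other $\delta_q$ are at least $2L$. Hence $r'(n_0)>L$.

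By the observation, $\Phi_k(x,r)=\Phi_{k-1}(y,r')$ on $I=[n_0-L,n_0+L]$ for some
$y$. As $I\subset[-4L,4L]$ and $r'(0)<5L$, we have $r'<9L$ on $I$. So (P4) applies
at every level above $j$, and $\Phi_{k-1}(y,r')=\Phi_j(y,r')$ on $I$. By (P5),
$w_j$ occurs there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:base}]
By (P4), each coordinate of $\Phi_k(x,\infty)$ is eventually independent of $k$,
locally uniformly in $x$. The limit $\pi\colon M\to Q^{\Z}$ is continuous and
equivariant. Again by (P4), the restriction of $\pi(x_0)$ to $[-j,j]$ is $w_j$.
Lemma \ref{l:key}, applied with $r\equiv\infty$ at all points of the orbit of
$x_0$, shows that $w_j$ occurs in $\pi(x_0)$ with bounded gaps. Thus $\pi(x_0)$ is
uniformly recurrent, and its orbit closure $X$ is a compact minimal system. Since
the orbit of $x_0$ is dense, $\pi M\subset X$.

By (P4), $\pi(x)_n=e(S^nx)$ whenever $S^nx\in K_1$. The orbit of $x_0$ has
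infinitely many points in $K_1$, so $\pi(x_0)$ is not periodic. Hence $X$ is
infinite and $\pi$ is one-to-one on the orbit of $x_0$.

Finally, let $\pi(x)=\pi(x')$ with $x$ outside that orbit. Choose $n$ with
$S^nx\in K_1$. By (P3), $e(S^nx)=\lambda e(S^ny)$, where $y=x'$ or $y$ is in the
orbit of $x_0$. The first coordinate gives $\lambda=1$, so $y=x$. This forces
$x=x'$.
\end{proof}

Combining Theorem \ref{t:base}, Conclusion \ref{c:main} and Proposition
\ref{p:graph}, we obtain the full list.

\begin{con}\label{c:all}
A system is conjugate to a minimal set of a transitive cylinder if and only if it
is minimal and noncompact. The cylinder can be chosen so that this is its only
minimal set, up to vertical translation.
\end{con}

\section{Minimal sets over rotations}

Call a nonempty, compact, nowhere dense subset $K$ of a base a \emph{section} if
\begin{itemize}
\item $K\cap T^nK$ is open in $K$ for every $n\in\Z$, and
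\item every orbit that meets $K$ meets it in a dense subset of $K$.
\end{itemize}
Let $M_K$ be the set $\bigcup_nT^nK$, in which a subset is declared open if its
intersection with each $T^nK$ is open in $T^nK$. By the first condition, each
$T^nK$ is open in $M_K$ and keeps its own topology. So $(M_K,T)$ is a system, and
the inclusion into $X$ is an injection. By the second condition it is minimal. It
is noncompact, because it is a proper invariant subset of $X$ by Baire's theorem.

A point is a section, and gives a discrete orbit. The next proposition produces
many other minimal sets. For a continuous $H\colon M\to\{1,2,\dots\}$, the
\emph{tower} $M^H=\{(x,i):0\le i<H(x)\}$ carries the map sending $(x,i)$ to
$(x,i+1)$ if $i+1<H(x)$, and to $(Sx,0)$ otherwise. The first return map to the
clopen set $M\times\{0\}$ is $S$. If $M$ is noncompact and minimal, so is $M^H$.

\begin{prop}\label{p:tower}
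Let $(X,T)$ be a base and $(M,S)$ a noncompact zero-dimensional minimal system.
Some tower over $M$ has an injection into $(X,T)$.
\end{prop}

\begin{proof}
We use Kakutani--Rokhlin partitions (for the locally compact setting see
\cite{Da}). Exhaust $M$ by increasing, nonempty, compact open sets $K_k$. By Lemma
\ref{l:basic}, the maximal orbit segments in $K_k$ have bounded length. Group them
according to their itineraries through a fine clopen partition of $K_k$. This
splits $K_k$ into finitely many \emph{columns} $A,SA,\dots,S^{l-1}A$ of compact
open \emph{atoms}. We arrange that the atoms of stage $k$ have diameter less than
$1/k$, and that each lies in an atom of stage $k-1$ or misses $K_{k-1}$. A column
of stage $k+1$ then consists of complete passes through columns of stage $k$ and
of atoms outside $K_k$, with at least one such atom between any two passes.

We define $H$ successively on $E_k=K_k\cap S^{-1}K_k$, constant on atoms of stage
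$k$. Put
\[
 \widehat K_k=(K_k\times\{0\})\cup\{(x,i):x\in E_k,\ 0\le i<H(x)\}.
\]
This set is a finite union of \emph{cells} $A\times\{i\}$, with $A$ an atom of
stage $k$. We also define $\pi_k\colon\widehat K_k\to X$, constant on cells. It
sends the successive cells of each column to successive points of a $T$-orbit,
using different orbits for different columns. In particular, distinct cells have
distinct images. At the first stage take $H=1$ on $E_1$.

Given $\pi_k$, choose $\gamma_k>0$ less than half of each previous $\gamma_j$ and
less than a quarter of each distance between distinct values of $\pi_k$. Assign
distinct $T$-orbits to the columns of stage $k+1$, and go through each column from
the bottom. On the atom just before a pass through an old column, $H$ is not yet
defined. Forward $T$-orbits are dense, so we can choose its value in such a way
that $d(\pi_{k+1},\pi_k)<\gamma_k$ along the entire pass. If the column begins with
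a pass, we achieve this by the choice of the initial point. On the remaining atoms
of $E_{k+1}\setminus E_k$ put $H=1$.

The function $H$ is now defined and continuous on $M$, and the compact open sets
$\widehat K_k$ exhaust $M^H$. The maps $\pi_k$ converge locally uniformly to a
continuous equivariant map $\pi$, with $d(\pi,\pi_k)<2\gamma_k$ on $\widehat K_k$.
Two distinct points lie in distinct cells for large $k$, so their images under
$\pi$ differ.
\end{proof}

\begin{con}\label{c:circle}
Let $Tx=x+\alpha$ be an irrational rotation of $\T$.
\begin{enumerate}
\item Up to conjugacy, the minimal sets of transitive cylinders over $T$ are
 exactly the systems $M_K$, where $K\subset\T$ is a section. Their projections are
 exactly the sets $K+\Z\alpha$.
\item Two such minimal sets, possibly of different cylinders, are conjugate if
 and only if their projections are translates of each other.
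\item Every noncompact zero-dimensional minimal system is conjugate to the first
 return map to a clopen subset of such a minimal set.
\end{enumerate}
\end{con}

\begin{proof}
(1) Each $M_K$ occurs by Conclusion \ref{c:main}. Conversely, let $M$ be a minimal
set, with projection $\pi$. By Proposition \ref{p:graph} and Lemma \ref{l:basic},
$M$ is noncompact and its compact subsets are homeomorphic to nowhere dense subsets
of $\T$. So $M$ is zero-dimensional and has a nonempty compact open subset $U$.
The iterates of $U$ cover $M$, the set $K=\pi U$ is a section, and $\pi$ is a
conjugacy onto $M_K$.

(2) Let $\pi,\pi'$ be the projections of $M,M'$. If $\phi\colon M\to M'$ is a
conjugacy, then $\pi'\phi-\pi$ is continuous and invariant, hence constant.
Conversely, suppose that $\pi'M'=\pi M+c$. Then $\phi=(\pi')^{-1}\circ(\pi+c)$ is
an equivariant bijection. For compact $C\subset M'$, the set $\phi^{-1}C$ is
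closed and the restriction of $\phi$ to it is continuous. By Baire's theorem, one
such set has nonempty interior. The iterates of this interior cover $M$, so $\phi$
is continuous. The same argument applies to $\phi^{-1}$.

(3) Combine Proposition \ref{p:tower} with Conclusion \ref{c:main}.
\end{proof}

\begin{rem}
The proof of (2) works for every minimal rotation of an infinite compact metric
group, and (3) holds over every base. For a concrete nondiscrete example, apply
(3) to the subshift of the substitution $0\mapsto000$, $1\mapsto101$ with its fixed
point removed.
\end{rem}

\section{Minimal sets of full measure}

\begin{prop}\label{p:measure}
If $\mu$ is an ergodic invariant probability measure on a base $(X,T)$, then there
is a section $K$ with $\mu(K)>0$.
\end{prop}

\begin{proof}
Let $C\subset X$ be compact and $q\ge1$. Two points of $C$ are
\emph{$(C,q)$-linked} if they are joined by a chain in $C$ whose steps are iterates
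$T^n$ with $|n|\le q$. The \emph{saturation} $[D]$ of $D\subset C$ is the set of
points linked to $D$, and $D$ is \emph{saturated} if $[D]=D$. Call $(C,q)$
\emph{bounded} if linked points are at most $b$ iterates apart, for some fixed $b$.
In that case compact sets have compact saturations, and
$\mu([D])\le(2b+1)\mu(D)$ for Borel $D$. We shall use two observations.

First, if $(C,q)$ is bounded and $Z$ is Borel, then $C\setminus Z$ contains a
compact saturated set whose measure is arbitrarily close to, or greater than,
$\mu(C)-(2b+1)\mu(Z)$. Indeed, saturate a large compact subset of
$C\setminus[C\cap Z]$. We call this \emph{discarding} $Z$.

Second, call $\bigcup_{0\le i<q}T^iI$ a \emph{$q$-barrier} if $I$ is open and
nonempty. Since $\mu$ has no atoms, there are $q$-barriers of arbitrarily small
measure. Every orbit meets $I$ with bounded gaps, so $(C,q)$ is bounded whenever
$C$ misses a $q$-barrier.

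Let $(J_k)$ be a countable basis of $X$. We construct bounded pairs $(C_k,q_k)$,
with $C_k$ decreasing, $q_k$ strictly increasing and $\inf_k\mu(C_k)>0$, such that:
\begin{enumerate}
\item[(i)] $C_{k+1}$ is $(C_k,q_k)$-saturated;
\item[(ii)] each function $1_{C_k}\circ T^n$, $n\in\Z$, has continuous restriction
 to $C_{k+1}$;
\item[(iii)] either $C_{k+1}\cap J_k=\emptyset$, or every point of $C_{k+1}$ is
 $(C_{k+1},q_{k+1})$-linked to a point of $J_k$.
\end{enumerate}
Take $q_1=1$ and let $C_1$ be the complement of a $1$-barrier of small measure. It
suffices to pass from $C_k$ to $C_{k+1}$ with an arbitrarily small loss of measure.

By Lusin's theorem and discarding, there is a compact saturated $C'\subset C_k$, of
almost the same measure, on which all the functions in (ii) are continuous. If
$\mu(C'\cap J_k)=0$, put $q_{k+1}=q_k+1$, and obtain $C_{k+1}$ by discarding from
$C'$ the set $J_k$ and a small $q_{k+1}$-barrier.

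Otherwise, by ergodicity, choose $q_{k+1}>q_k$ such that all points of $C'$, except
for a set of small measure, visit $C'\cap J_k$ within $q_{k+1}$ steps. Working
still with $q_k$-links, discard a $q_{k+1}$-barrier from $C'$. We obtain a set
$C''$, and we can make $q_{k+1}\,\mu(C'\setminus C'')$ as small as we wish. Then all
points of $C''$, except for a set of small measure, visit $C''\cap J_k$ within
$q_{k+1}$ steps. Let $C_{k+1}$ be the $(C'',q_{k+1})$-saturation of a large compact
set of such points. It is $(C_k,q_k)$-saturated because $C''$ is and
$q_{k+1}>q_k$. Conditions (ii) and (iii) hold by construction.

Put $K=\bigcap_kC_k$, so that $\mu(K)>0$. By repeated use of (i), $K$ is
$(C_k,q_k)$-saturated for every $k$. For $|n|\le q_k$ this gives
$K\cap T^{-n}K=K\cap T^{-n}C_k$, which is open in $K$ by (ii). If $J_k$ meets $K$,
then by (iii) the orbit of every point of $K$ meets $K\cap J_k$. Finally, if $K$
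had interior, all orbits would meet it with gaps at most $q_k$ for large $k$. This
would contradict the boundedness of $(C_k,q_k)$. So $K$ is a section.
\end{proof}

By ergodicity, $\bigcup_nT^nK$ has full measure. We apply Conclusion \ref{c:main}
to $M_K$.

\begin{con}\label{c:measure}
For every base and every ergodic invariant probability measure $\mu$, there is a
transitive cylinder with a single minimal set up to vertical translation, such that
$\mu\times\mathrm{Leb}$-almost every point lies in a minimal set. In particular,
over every irrational rotation there is a cylinder on $\T\times\R$ in which a
residual set of points have dense orbits, while Lebesgue almost every point has a
nowhere dense, uncountable, minimal orbit closure.
\end{con}

\end{document}
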